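# Effective models for Coulomb insulators: a volume-independent gap for Dirac fermions in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electrons of an insulator interact through the unscreened Coulomb force, whereas the theorems on the stability of the many-body gap require summable interactions. In three dimensions even the force between neutral fluctuations fails to be summable. We consider lattice fermions with a chiral symmetry and a mass $m$, for instance Wilson–Dirac fermions in an arbitrary static magnetic field. We prove that, with a weak unscreened Coulomb interaction, the ground state is unique and has a gap independent of the volume. The bound is explicit, needs no periodicity, and holds in every dimension. The charge gap is at least $m$ at every coupling. Finally, we show that the gap survives all weak finite-range interactions that respect the symmetry.

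## 1 Introduction

Band theory explains insulators by a gap in the one-particle spectrum. To justify it, one has to show that the gap survives the repulsion between the electrons. Since an insulator has no free carriers, this repulsion is not screened. We therefore study the Hamiltonian

$$
H=H_0+V+W,\qquad W=\frac12\sum_{x,y\in\Lambda}w(x,y)\,\rho_x\rho_y ,\qquad w(x,y)=\frac{e^2}{|x-y|}\quad (x\ne y), \tag{1.1}
$$

on the fermionic Fock space over a finite set $\Lambda\subset\mathbb Z^3$. Here $H_0$ is a gapped hopping Hamiltonian, $V$ has finite range, and $\rho_x$ is the charge at $x$ relative to a neutralizing background. The question is whether $H$ has a gap, uniformly in $\Lambda$, for small but fixed $e$.

The norm of $W$ per site grows like the square of the diameter of $\Lambda$. Neutrality does not remove the difficulty. The fluctuations of the ground state are dipoles, and their interaction $|x-y|^{-3}$ still has a divergent sum in three dimensions.

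**Remark 1.1 (nomenclature and earlier work).** By *gap* we mean the distance between the two lowest eigenvalues on the whole Fock space, counted with multiplicity. Its stability was proved for frustration-free systems in [BHM, MZ], and for weakly interacting lattice fermions by Hastings [Ha] and by De Roeck and Salmhofer [DS]. See also [GMP], and [MMMTW] for variations of the magnetic flux. Power laws are allowed in [DS], and in the work of Lapa and Levin on ground state degeneracy [LL]. All these results assume at least absolute summability.

With the true Coulomb force, insulating crystals [CL] and the Dirac sea without photons [HLS] have been treated in mean-field approximations. The classical dipole gas is understood through the renormalization group [GK, BY] and through convexity [NS]. We know of no earlier proof of a uniform gap for (1.1) in a three-dimensional model in which the charges can move. ◆

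In this paper we prove such a gap for *Dirac insulators*. These are the models whose one-particle Hamiltonian can be written, in a basis of on-site orbitals, as

$$
h=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad A+A^*\ge 2m>0. \tag{1.2}
$$

The hopping need not be small or periodic. For $V=0$ we show that a total charge $q$ costs at least $m|q|$, for every $e$, and that neutral excitations cost at least $2m-O(e^2)$ (Theorem 3.6). We then include all weak symmetric $V$ (Theorem 4.3).

We do not treat every band insulator. Without periodicity some restriction is necessary (Remark 4.5). Periodic insulators without chiral symmetry, and topologically non-trivial bands, remain outside our theorems.

The proof resembles the space-adiabatic scheme [Ne, PST] in the form used by De Nittis and Panati [DP] for Bloch electrons in a magnetic field. There one regards the field variables as classical parameters, constructs the subspace of the fast system that follows them, and passes to an effective model. We use three corresponding ingredients.

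1. The Coulomb potential becomes a classical random field, which drives the fermions.
2. For every history of this field, the mass produces an exactly invariant family of filled subspaces.
3. A potential couples the filled subspace to the empty one only through its *gradient*.

The gradients in (3) cancel the singularity $|k|^{-2}$ of the Coulomb kernel. The effective action of the field is therefore uniformly convex, and only an operator norm of the dipole interaction enters.

Several tools are borrowed. Positivity of the fermion determinant is familiar from simulations of graphene [UBKP]. Bounding propagators uniformly in the gauge field and averaging over a positive measure is the argument of Vafa and Witten [VW], and our bound on the charge gap is a Hamiltonian version of it. Invariant splittings from indefinite quadratic forms are classical [Co]. The use of convexity comes from [BL, HS, NS]; see [BB] for its combination with a Gaussian decoupling of spins.

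## 2 Description of the model

### Fermions and charges

Let $\Lambda$ be a finite set and $\mathfrak h=\bigoplus_{x\in\Lambda}\mathfrak h_x$ a finite-dimensional Hilbert space. An operator is *on-site* if it preserves each $\mathfrak h_x$. A function $\psi:\Lambda\to\mathbb R$ acts on $\mathfrak h_x$ as the scalar $\psi_x$.

Let $a^*(f),a(f)$ be the fields on the fermionic Fock space over $\mathfrak h$, and let $H_0$ be the second quantization of $h=h^*$. If $N_x$ is the particle number at $x$, we set

$$
\rho_x=N_x-\tfrac12\dim\mathfrak h_x,\qquad \rho(\psi)=\sum_x\psi_x\rho_x .
$$

An operator has *charge* $q$ if it raises the particle number by $q$. We denote by $E_q$ the lowest eigenvalue of $H$ in the sector $\sum_x\rho_x=q$. We denote by $\Delta_0$ the distance between the two lowest eigenvalues, with multiplicity, in the sector $q=0$.

### Assumptions on the hopping

**Assumption (A) [mass].** *There is an on-site operator $\beta=\beta^*=\beta^{-1}$ with $\beta h+h\beta\ge2m>0$. Moreover $\|h\|\le J$.*

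**Assumption (B) [chiral symmetry].** *There is an on-site operator $\Gamma=\Gamma^*=\Gamma^{-1}$ which anticommutes with $h$ and with $\beta$.*

Together these are equivalent to (1.2). Let $\mathfrak h_\pm=\ker(\beta\mp1)$, and let $\Omega$ be the normalized Slater determinant that fills $\mathfrak h_-$. Since $\Gamma$ exchanges $\mathfrak h_+$ and $\mathfrak h_-$ at each site, $\rho_x\Omega=0$ for all $x$. For the same reason there is an antiunitary $\Theta$ with

$$
\Theta a^*(f)\Theta^{-1}=a(\Gamma f),\qquad \Theta\Omega=\Omega .
$$

The anticommutation relations and $\operatorname{tr}h=0$ give

$$
\Theta H_0\Theta^{-1}=H_0,\qquad \Theta\rho_x\Theta^{-1}=-\rho_x . \tag{2.1}
$$

### Assumptions on the interactions

**Assumption (C) [repulsion].** *The matrix $w$ is real and positive semidefinite.*

We measure the strength of $w$ by

$$
\kappa:=\sup_{|\zeta|=1}\big\|[h,w^{1/2}\zeta]\big\|_{\rm HS}^2 ,
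\qquad\text{where}\qquad
\|[h,\psi]\|_{\rm HS}^2=\sum_{x,y}|\psi_x-\psi_y|^2\|h_{xy}\|_{\rm HS}^2 . \tag{2.2}
$$

Here $\zeta\in\mathbb R^\Lambda$, and $|\zeta|$ is its Euclidean norm. Geometry is needed only when $V\neq0$.

**Assumption (D) [locality].** *$\Lambda$ is a subset of $\mathbb Z^d$ or a discrete $d$-dimensional torus, $\dim\mathfrak h_x\le n$, and $h_{xy}=0$ for $|x-y|>r$. Moreover $V=\sum_xV_x$ commutes with $\Theta$. Each $V_x$ is a self-adjoint polynomial of charge zero in the fields within distance $r$ of $x$, with $\|V_x\|\le v$.*

Under (D) we also use

$$
\lambda:=\sup_{|\zeta|=1}\ \sum_{|x-y|\le r}\big|(w^{1/2}\zeta)_x-(w^{1/2}\zeta)_y\big|^2 . \tag{2.3}
$$

Only differences of the potential appear in (2.2) and (2.3). This is why the Coulomb law is admissible. The following is proved in Appendix A.2.

**Proposition 2.1.** *The following kernels satisfy (C) and $\lambda\le C_{d,r}\,e^2$, uniformly in $\Lambda$.*

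1. *$w=e^2(-\Delta)^{-1}$, the lattice Green function, either on a torus (set to zero on constants) or on $\mathbb Z^d$, $d\ge3$, restricted to $\Lambda$. In this case the sum of $|(w^{1/2}\zeta)_x-(w^{1/2}\zeta)_y|^2$ over the edges of $\Lambda$ is at most $e^2|\zeta|^2$.*
2. *$\Lambda\subset\mathbb Z^3$, $w(x,y)=e^2/|x-y|$ for $x\ne y$, and $w(x,x)=\frac{12}5e^2$.*

## 3 Adiabatic theory for the Coulomb field

Throughout, (A), (B) and (C) hold. Either $V=0$, or (D) holds as well.

### 3.1 Separation of variables: the sine-Gordon transform

For $\tau>0$ set

$$
\mathcal T=e^{-\tau(H_0+V)/2}\,e^{-\tau W}\,e^{-\tau(H_0+V)/2}=:e^{-\tau H_\tau}.
$$

The self-adjoint matrix $H_\tau$ conserves the charge and converges to $H$ as $\tau\to0$. The $\rho_x$ commute with each other. Hence $e^{-\tau W}$ is the mean of $e^{i\rho(\sqrt\tau\,w^{1/2}\zeta)}$ over a standard Gaussian vector $\zeta$.

Fix $M\in\mathbb N$ and put $T=M\tau$ and $t_j=(j-\frac12)\tau$. A *history* is a point $\xi=(\xi_1,\dots,\xi_M)\in(\mathbb R^\Lambda)^M$. Its potentials are $\varphi_j=\sqrt\tau\,w^{1/2}\xi_j$.

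Let $\mathcal U(t,s)$ be the propagator on Fock space that is generated by $-(H_0+V)$ between the times $t_j$, and is multiplied by $e^{i\rho(\varphi_j)}$ at $t_j$. We take it right-continuous in $t$. The Gaussian mean of $\mathcal U(T,0)$ is $\mathcal T^M$. Define

$$
D(\xi)=\langle\Omega,\mathcal U(T,0)\Omega\rangle .
$$

When $D(\xi)\neq0$ and $t\ge s$, set

$$
\langle A(t)B(s)\rangle_\xi=D(\xi)^{-1}\big\langle\Omega,\ \mathcal U(T,t)\,A\,\mathcal U(t,s)\,B\,\mathcal U(s,0)\,\Omega\big\rangle ,
$$

and similarly for any number of factors. A semicolon denotes truncation, so $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$.

**Lemma 3.1.** *$D$ is real. If it has no zeros, it is positive.*

*Proof.* By (2.1) and antilinearity, $\Theta$ commutes with $e^{i\rho(\varphi_j)}$, hence with $\mathcal U(T,0)$. It also fixes $\Omega$. So $D$ is real. It is continuous, and $D(0)>0$. ∎

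### 3.2 The relevant subspace: an invariant splitting

In this subsection and the next, $V=0$. Up to a scalar phase, $\mathcal U(t,s)$ is then the second quantization of the propagator $U(t,s)$ of

$$
\dot f=-hf\quad(t\ne t_j),\qquad f(t_j)=e^{i\varphi_j}f(t_j-0). \tag{3.1}
$$

Define the *filled* and *empty* subspaces

$$
\mathcal K_-(t)=U(t,0)\,\mathfrak h_-,\qquad \mathcal K_+(t)=U(t,T)\,\mathfrak h_+ .
$$

Put $c=m/J\le1$ and $|f|_\beta=|\langle f,\beta f\rangle|^{1/2}$.

**Lemma 3.2.** *For every history and all $0\le s\le t\le T$:*

1. *$\pm\langle f,\beta f\rangle\ge c\|f\|^2$ on $\mathcal K_\pm(t)$. Thus $|\cdot|_\beta$ is a Hilbert norm on each of these spaces.*
2. *In these norms, $U(t,s):\mathcal K_+(s)\to\mathcal K_+(t)$ and $U(s,t):\mathcal K_-(t)\to\mathcal K_-(s)$ have norm at most $e^{-m(t-s)}$.*
3. *$\mathfrak h=\mathcal K_+(t)\oplus\mathcal K_-(t)$, and the associated projections satisfy $|P_\pm(t)f|_\beta\le(2/c)^{1/2}\|f\|$.*

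*Proof.* Let $f\neq0$ solve (3.1) and put $b=\langle f,\beta f\rangle$. The jumps are unitary and commute with $\beta$, so $b$ and $\|f\|$ are continuous. Between the jumps,

$$
\dot b\le-2m\|f\|^2,\qquad \Big|\frac{d}{dt}\|f\|^2\Big|\le2J\|f\|^2. \tag{3.2}
$$

For a solution in $\mathcal K_-$, the ratio $u=-b/\|f\|^2$ satisfies $u(0)=1$ and $\dot u\ge2m-2J|u|$. Hence $u\ge c$. For a solution in $\mathcal K_+$, argue backwards from $T$ with $b/\|f\|^2$. This proves (1).

Since $\|f\|^2\ge|b|$, (3.2) gives $\dot b\le-2m|b|$, which proves (2).

By (1) the two spaces intersect trivially, and their dimensions add up to $\dim\mathfrak h$. If $f=f_++f_-$ and $\sigma^2=|f_+|_\beta^2+|f_-|_\beta^2$, then

$$
\sigma^2=\operatorname{Re}\langle f_+-f_-,\beta f\rangle\le(\|f_+\|+\|f_-\|)\,\|f\|\le(2/c)^{1/2}\sigma\|f\| .
$$

This proves (3). ∎

The projections are in general not orthogonal. They satisfy $P_\pm(t)U(t,s)=U(t,s)P_\pm(s)$.

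**Lemma 3.3.** *$D(\xi)>0$ for every $\xi$. The expectation $\langle\cdot\rangle_\xi$ obeys Wick's rule. For $t\ge s$ its non-zero contractions are*

$$
\begin{aligned}
\langle a(g)(t)\,a^*(f)(s)\rangle_\xi&=\langle g,U(t,s)P_+(s)f\rangle,\\
\langle a^*(f)(t)\,a(g)(s)\rangle_\xi&=\langle g,U(s,t)P_-(t)f\rangle .
\end{aligned} \tag{3.3}
$$

*Both are bounded by $\sqrt2\,c^{-1}e^{-m(t-s)}\|f\|\|g\|$.*

*Proof.* The vector $\mathcal U(t,0)\Omega$ is a Slater determinant of $\mathcal K_-(t)$, and $\mathcal U(T,t)^*\Omega$ is one of $\mathcal K_+(t)^\perp$. Their overlap is $D(\xi)$. It is non-zero by Lemma 3.2(3), hence positive by Lemma 3.1.

Move all fields to a common time $t$, using

$$
\mathcal U(t,s)a^*(f)=a^*(U(t,s)f)\,\mathcal U(t,s)
$$

and the corresponding identity for $a(g)$. The fields $a^*(P_-f)$ and $a(P_+^*g)$ annihilate the right vector. The fields $a^*(P_+f)$ and $a(P_-^*g)$, acting to the left, annihilate the left vector. Every field is a sum of one of each kind, so the anticommutation relations give Wick's rule and (3.3). The bound follows from Lemma 3.2. ∎

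### 3.3 The coupling between the two subspaces

**Lemma 3.4.** *For all real functions $\psi,\psi'$, all histories and all $t\ge s$,*

$$
\big|\langle\rho(\psi)(t);\rho(\psi')(s)\rangle_\xi\big|\le\frac{J^2}{2m^4}\,e^{-2m(t-s)}\,\|[h,\psi]\|_{\rm HS}\,\|[h,\psi']\|_{\rm HS}. \tag{3.4}
$$

*Proof.* Consider the off-diagonal blocks

$$
X_\psi(t)=P_+(t)\psi:\mathcal K_-(t)\to\mathcal K_+(t),\qquad Y_\psi(t)=P_-(t)\psi:\mathcal K_+(t)\to\mathcal K_-(t).
$$

For $f\in\mathcal K_-(t)$, look at the function $u\mapsto P_+(t)U(t,u)\,\psi\,U(u,t)f$. It is continuous, because $\psi$ commutes with the jumps. It vanishes at $u=0$, because $\psi$ preserves $\mathfrak h_-$. Integrating its derivative gives

$$
X_\psi(t)=\int_0^tU(t,u)\,P_+(u)\,[h,\psi]\,U(u,t)\,du\qquad\text{on }\mathcal K_-(t).
$$

We estimate the integrand in the Hilbert–Schmidt norm defined by $|\cdot|_\beta$. By Lemma 3.2, the two propagators contribute $e^{-2m(t-u)}$. The inclusion of $\mathcal K_-(u)$ in $\mathfrak h$ contributes $c^{-1/2}$, and $P_+(u)$ contributes $(2/c)^{1/2}$. Hence

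$$
\|X_\psi(t)\|_{{\rm HS},\beta}\le\frac{\|[h,\psi]\|_{\rm HS}}{\sqrt2\,c\,m}.
$$

The same bound holds for $Y_\psi(t)$, by integrating from $t$ to $T$. By Wick's rule, the truncated expectation in (3.4) equals

$$
\operatorname{tr}_{\mathcal K_-(t)}\big(Y_\psi(t)\,U(t,s)\,X_{\psi'}(s)\,U(s,t)\big).
$$

The Cauchy–Schwarz inequality for traces and Lemma 3.2(2) now give (3.4). ∎

### 3.4 The effective action

We allow $V\neq0$ again. If $D$ has no zeros, the effective model is the probability measure

$$
\mu(d\xi)\propto e^{-S(\xi)}d\xi,\qquad S(\xi)=\tfrac12|\xi|^2-\log D(\xi).
$$

The next result recovers the spectrum of $H$ from it. In its statement and proof, $C$ may depend on $\Lambda$, $w$, $\tau$ and the observables. It does not depend on $M$, $\xi$ or the times.

**Proposition 3.5.** *Suppose that $D$ has no zeros, and that the bounds below hold for all small $\tau$, all $M$ and $\xi$, and all $t\ge s$.*

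1. *If $|\langle A^*(t)A(s)\rangle_\xi|\le Ce^{-\nu_q(t-s)}$ for every $A$ of charge $q$, then $E_q\ge E_0+\nu_q$.*
2. *Let $0\le\delta<\nu$. Suppose that, for all $A,B$ of charge zero and all $\zeta,\zeta'\in\mathbb R^\Lambda$,*

$$
|\langle A(t);B(s)\rangle_\xi|\le Ce^{-\nu(t-s)}, \tag{3.5}
$$

$$
\big|\langle\rho(w^{1/2}\zeta)(t);\rho(w^{1/2}\zeta')(s)\rangle_\xi\big|\le\tfrac\delta2\,e^{-\nu(t-s)}|\zeta||\zeta'| . \tag{3.6}
$$

*Then $\Delta_0\ge\nu-\delta$.*

*Proof.* Let $\epsilon$ be the lowest eigenvalue of $H_\tau$ whose eigenspace is not orthogonal to $\Omega$. Then $\mathcal T^p\Omega/\|\mathcal T^p\Omega\|$ converges, as $p\to\infty$, to a neutral eigenvector $\Psi$ with eigenvalue $\epsilon$. Take $M=2p+l$, $s=p\tau$ and $t=(p+l)\tau$. Averaging over histories gives

$$
\langle A\Psi,e^{-l\tau(H_\tau-\epsilon)}A\Psi\rangle=\lim_{p\to\infty}\int\langle A^*(t)A(s)\rangle_\xi\,d\mu . \tag{3.7}
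$$

In the same way, $\int\langle A(s)\rangle_\xi\, d\mu\to\langle\Psi,A\Psi\rangle$, and likewise for $A^*(t)$.

(1) Every vector in the sector $q$ equals $A\Psi$ for some $A$ of charge $q$. Since $\mu$ is a probability measure, (3.7) is $O(e^{-\nu_ql\tau})$ as $l\to\infty$. Thus $H_\tau\ge\epsilon+\nu_q$ on that sector. As $\epsilon$ is a neutral eigenvalue, the claim follows on letting $\tau\to0$.

(2) Differentiation in $\xi_j$ in the direction $\zeta$ inserts $i\sqrt\tau\,\rho(w^{1/2}\zeta)$ at time $t_j$. By (3.6), $\operatorname{Hess}S=1+R$, where the blocks of $R$ satisfy

$$
\|R_{jk}(\xi)\|\le\tfrac12\tau\delta\,e^{-\nu\tau|j-k|}.
$$

Fix $0<\gamma<\nu-\delta$, and let $\varpi$ multiply $\xi_j$ by $e^{\gamma|t_j-s|}$. Schur's test gives

$$
\|\varpi R\varpi^{-1}\|\le\theta:=\frac{\tau\delta}2\sum_{k\in\mathbb Z}e^{-(\nu-\gamma)\tau|k|}\ \xrightarrow[\tau\to0]{}\ \frac\delta{\nu-\gamma}<1 .
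$$

Take $\tau$ so small that $\theta<1$.

For $A$ of charge zero, put $F(\xi)=\langle A^*(t)\rangle_\xi$ and $G(\xi)=\langle A(s)\rangle_\xi$. Their derivatives are truncated expectations, so (3.5) yields

$$
|\nabla_jF|\le Ce^{-\nu|t_j-t|},\qquad|\nabla_jG|\le Ce^{-\nu|t_j-s|}.
$$

Since $\gamma<\nu$, it follows that $|\varpi\nabla G|\le C$ and $|\varpi^{-1}\nabla F|\le Ce^{-\gamma(t-s)}$. Lemma A.1 therefore gives

$$
|\mu(FG)-\mu(F)\mu(G)|\le Ce^{-\gamma(t-s)}.
$$

By (3.5), the integrand in (3.7) differs from $FG$ by at most $Ce^{-\nu(t-s)}$. We conclude that

$$
\langle A\Psi,e^{-l\tau(H_\tau-\epsilon)}A\Psi\rangle-|\langle\Psi,A\Psi\rangle|^2=O(e^{-\gamma l\tau}).
$$

The vectors $A\Psi$ exhaust the neutral sector. Hence $H_\tau\ge\epsilon+\gamma$ on the orthogonal complement of $\Psi$ in that sector. Let $\tau\to0$, and then $\gamma\to\nu-\delta$. ∎

The constants $C$ may grow with the volume. This is harmless, since only the rates enter the conclusion.

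### 3.5 Main result: the gap in the presence of Coulomb repulsion

**Theorem 3.6.** *Let Assumptions (A), (B) and (C) hold, and let $V=0$.*

**1. Charge gap.** *Whatever the size of $w$, every non-empty charge sector satisfies*

$$
E_q\ge E_0+m|q| .
$$

**2. Neutral gap.** *If $\kappa J^2<2m^5$, then $H$ has a unique ground state, this state is neutral, and*

$$
\Delta_0\ge2m-\frac{\kappa J^2}{m^4}.
$$

*In particular, the gap of $H$ is at least $\min\{m,\ 2m-\kappa J^2/m^4\}$, independently of $\Lambda$.*

*Proof.* By Lemma 3.3, $D$ has no zeros.

**Step 1. Charged sectors.** An operator $A$ of charge $q$ is a linear combination of monomials in which creators outnumber annihilators by $q$. Each Wick pairing in $\langle A^*(t)A(s)\rangle_\xi$ thus contains at least $|q|$ contractions between the two times. Lemma 3.3 gives the hypothesis of Proposition 3.5(1) with $\nu_q=m|q|$.

**Step 2. The neutral sector.** For monomials $A,B$ of charge zero, each pairing that survives truncation contains at least two contractions between the two times. This gives (3.5) with $\nu=2m$. Lemma 3.4 and (2.2) give (3.6) with $\delta=\kappa J^2/m^4$. Proposition 3.5(2) y ields the bound on $\Delta_0$. Together with Step 1, it gives uniqueness on the whole Fock space. ∎

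### 3.6 Wilson–Dirac fermions

Let $\Lambda\subset\mathbb Z^3$ and $\mathfrak h_x=\mathbb C^4$, with Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$. Let $T_j$ be the unit shift in direction $j$, with arbitrary magnetic phases, compressed to $\Lambda$. The Wilson–Dirac Hamiltonian is

$$
h=(m+3)\beta-\frac12\sum_{j=1}^3\big[(\beta+i\alpha_j)T_j+(\beta-i\alpha_j)T_j^*\big].
$$

We have $\beta h+h\beta=2(m+3)-\sum_j(T_j+T_j^*)\ge2m$. Assumption (B) holds with $\Gamma=\alpha_1\alpha_2\alpha_3\beta$.

The matrix $Z=\frac12(\beta+i\alpha_j)$ satisfies $Z^2=0$, $Z^*Z+ZZ^*=1$ and $\|Z\|_{\rm HS}^2=2$. Hence we may take $J=m+6$. For the kernel of Proposition 2.1(1) we get $\kappa\le4e^2$. The same holds on a torus of side at least $3$.

**Conclusion 3.7.** *Let $w=e^2(-\Delta)^{-1}$ and $2e^2(m+6)^2<m^5$. In every volume and every static magnetic field, the interacting Wilson–Dirac sea has a unique ground state. Its charge gap is at least $m$, and*

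$$
\Delta_0\ge2m-4e^2(m+6)^2/m^4 .
$$

For $e=0$, on a torus without magnetic field, both bounds are equalities. For $e^2=4\pi/137$ and $m=2$, the gap is at least $2$.

## 4 Stability under short-range interactions

We now assume (A)–(D). Constants $C$ without subscripts depend only on $m,J,d,n,r$. The symbols $\langle\cdot\rangle^0_\xi$ and $D^0$ refer to $V=0$.

### 4.1 Estimates in a fixed history

**Lemma 4.1.** *There is $\eta>0$ such that, for unit vectors $f\in\mathfrak h_x$ and $g\in\mathfrak h_y$, both contractions in (3.3) are bounded by $Ce^{-\frac78m(t-s)-\eta|x-y|}$.*

*Proof.* Lemma 3.2 used only (3.2). It therefore holds for any matrix $k$ in place of $h$, provided $\beta k+k^*\beta\ge2m$ and $\|k\|\le J$.

Let $\psi=\pm\eta|\cdot-x|$ and $k=e^\psi he^{-\psi}$. For small $\eta$, (D) gives $\|k-h\|\le m/8$. So Lemma 3.2 applies to $k$ with the constants $7m/8$ and $2J$. Since $e^\psi$ preserves $\mathfrak h_\pm$ and commutes with the jumps, the propagator and projections of $k$ are those of $h$ conjugated by $e^\psi$. The claim follows. ∎

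**Lemma 4.2.** *The expectation $\langle\cdot\rangle^0_\xi$ of a time-ordered product of $l$ fields with unit test vectors is at most $(3c^{-1/2})^l$ in modulus. The same is true if $\mathfrak h$ and $h$ are replaced by $\mathfrak h\otimes\mathbb C^N$ and $h\otimes1$.*

*Proof.* Consider the fermionic Fock space over $\mathcal K_+(t)\oplus\mathcal K_-(t)'$, with the norm $|\cdot|_\beta$ and its dual. We call the two summands particles and holes. For $t\ge s$, let $U(t,s)$ propagate the particles, and let the transpose of $U(s,t)$ propagate the holes. By Lemma 3.2(2) this map and its second quantization have norm at most one.

Represent the fields at time $t$ as follows.

- $a^*(f)$ is creation of the particle $P_+f$, plus contraction of a hole with $P_-f$.
- $a(g)$ is contraction of a particle with $\langle g,\cdot\rangle$, plus creation of the hole $\langle g,\cdot\rangle|_{\mathcal K_-(t)}$.

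For unit vectors these operators have norm at most $3c^{-1/2}$, by Lemma 3.2. Their vacuum expectations obey Wick's rule with the contractions (3.3), so they coincide with $\langle\cdot\rangle_\xi^0$. This proves the bound. Finally, $h\otimes1$ satisfies (A) and (B) with the same constants. ∎

We use Lemma 4.2 in place of the determinant bound of [PS, DS], inside the following algebraic identity.

**Tree formula** ([Le], [GM, Appendix A]). *In a fermionic functional obeying Wick's rule with contractions $g(\cdot,\cdot)$, the fully truncated expectation of $N$ monomials equals*

$$
\sum_{\mathfrak T}\pm\prod_{\ell\in\mathfrak T}g_\ell\int dp_{\mathfrak T}(u)\ \det\big[(u_{i(f)}\cdot u_{i(f')})\,g(f,f')\big]. \tag{4.1}
$$

*The sum runs over sets of $N-1$ contractions that join the monomials in a tree. The determinant is over the remaining fields, and $i(f)$ is the monomial containing the field $f$. Each $p_{\mathfrak T}$ is a probability measure on $N$-tuples of unit vectors in $\mathbb R^N$.*

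### 4.2 Main result: the gap with Coulomb and short-range interactions

**Theorem 4.3.** *There is $\varepsilon_0>0$, depending only on $m,J,d,n,r$, with the following property. If Assumptions (A)–(D) hold and $v,\lambda\le\varepsilon_0$, then $H$ has a unique ground state, this state is neutral, and the gap of $H$ is at least $m/2$.*

*In particular, this holds for the Coulomb kernels of Proposition 2.1 and all $|e|\le e_0$, with $e_0>0$ independent of $\Lambda$.*

*Proof.* Put $\nu=3m/4$. We verify the hypotheses of Proposition 3.5.

**Step 1. Expansion in $V$ for a fixed history.** Replace $V$ by $zV$. At $z=0$, the Taylor series of $\log(D/D^0)$ is

$$
\sum_{N\ge1}\frac{(-z)^N}{N!}\int_{[0,T]^N}\langle V(s_1);\dots;V(s_N)\rangle^0_\xi\,ds_1\cdots ds_N .
$$

The series of $\langle A(t);B(s)\rangle_\xi$ has the same form. It starts at $N=0$ and has the two additional entries $A(t)$ and $B(s)$.

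Write each $V_x$ as a sum of at most $C$ monomials in on-site basis fields. Each has at most $C$ fields and a coefficient at most $Cv$. Now apply (4.1).

Up to a sign, the determinant in (4.1) is the expectation of the remaining fields on $\mathfrak h\otimes\mathbb C^N$, with test vectors tensored by $u_{i(f)}$. By Lemma 4.2 it is at most $C^N$. By Cayley's formula there are at most $C^NN!$ trees $\mathfrak T$. Lemma 4.1 allows us to sum over positions and integrate over times, from the leaves to the root, at a cost $C$ per vertex.

The $N$-th term of $\log(D/D^0)$ is therefore at most $T|\Lambda|(Cv|z|)^N$. For small $v$ the series converges on $|z|\le2$. Since $D$ is entire in $z$, it equals $D^0$ times the exponential of this series. Hence $D\ne0$ at $z=1$.

For $\langle A(t);B(s)\rangle_\xi$, first extract the factor $e^{-\nu(t-s)}$ along the path from $A$ to $B$ in the tree. Every line retains decay at rate $m/8$ in time and $\eta$ in space. Root the tree at $A$. The time of $B$ is not integrated, so on the line entering $B$ we bound the time factor by one. Again the series converges on $|z|\le2$, and it represents the truncated expectation there. For arbitrary $A,B$ we obtain

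$$
|\langle A(t);B(s)\rangle_\xi|\le C_{A,B,\Lambda}\,e^{-\nu(t-s)}. \tag{4.2}
$$

Suppose next that $O_x$ and $O'_y$ have norm at most one and involve only fields within distance $r$ of $x$ and $y$, respectively. The position of the second monomial can then be summed as well, and

$$
\sup_x\sum_y|\langle O_x(t);O'_y(s)\rangle_\xi|+\sup_y\sum_x|\langle O_x(t);O'_y(s)\rangle_\xi|\le Ce^{-\nu(t-s)} . \tag{4.3}
$$

These bounds are uniform in $\xi$, $\tau$ and $M$.

**Step 2. Charge conservation.** Let $I_\psi=[H_0+V,\rho(\psi)]$. Write $H_0=\sum_xH_{0,x}$, where $H_{0,x}$ collects the hopping terms ending at $x$. Every local term conserves the particle number, so

$$
I_\psi=\sum_xI_{\psi,x},\qquad I_{\psi,x}=[H_{0,x}+V_x,\ \rho(\psi-\psi_x)],\qquad\|I_{\psi,x}\|\le C\max_{|y-x|\le r}|\psi_y-\psi_x| .
$$

For $\psi=w^{1/2}\zeta$, (2.3) gives $\sum_x\|I_{\psi,x}\|^2\le C\lambda|\zeta|^2$.

The operator $\rho(\psi)$ commutes with the jumps and annihilates $\Omega$. Moving the first insertion to time $T$ and the second to time $0$, we find

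$$
\langle\rho(\psi)(t);\rho(\psi')(s)\rangle_\xi=-\int_t^Tdt'\int_0^sds'\ \langle I_\psi(t');I_{\psi'}(s')\rangle_\xi .
$$

By (4.3) and Schur's test, (3.6) holds with $\delta=C\lambda$.

**Step 3. The spectrum.** If $A$ has charge $q\ne0$, then $\langle A\rangle_\xi=0$. Thus (4.2) and Proposition 3.5(1) give $E_q\ge E_0+3m/4$. For neutral observables, (4.2) is (3.5). Proposition 3.5(2) gives $\Delta_0\ge3m/4-C\lambda$, which is at least $m/2$ for small $\lambda$. ∎

### 4.3 Screening and the role of the symmetry

**Remark 4.4 (no Debye screening).** Under the assumptions of Theorem 4.3, let $\Psi$ be the ground state. Uniqueness and (2.1) give $\langle\Psi,\rho_x\Psi\rangle=0$.

Add an external charge $zj$, that is, replace $\rho$ by $\rho+zj$ in $W$. To second order, the ground state energy changes by $\frac12z^2(\langle j,wj\rangle-\chi)$. With $\psi=wj$,

$$
0\le\chi=2\langle\rho(\psi)\Psi,(H-E_0)^{-1}\rho(\psi)\Psi\rangle\le\frac4{m^2}\langle\Psi,[\rho(\psi),I_\psi]\Psi\rangle\le C\lambda\langle j,wj\rangle .
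$$

The middle inequality uses the gap, and the last one follows as in Step 2. In linear response, the energy of test charges thus stays within a factor $1-O(e^2)$ of its Coulomb value, at all length scales. ◆

**Remark 4.5 (the mass alone does not suffice).** The familiar polar catastrophe shows that (B) cannot simply be dropped. Take one orbital per site of $\{1,\dots,L\}^3$ with $L$ even, $h=m(-1)^{x_1}$, $V=0$, and the kernel of Proposition 2.1(2). Assumption (A) holds, and all occupation numbers are conserved.

The free ground state consists of $L/2$ parallel dipole layers. They produce a potential difference of order $e^2L$ between the centres of two opposite faces. Moving one electron across lowers the energy once $e^2L$ exceeds a fixed multiple of $m$. A level crossing therefore occurs at some $e^2=O(m/L)$. ◆

**Conclusion 4.6.** *Every finite-range Dirac insulator keeps a volume-independent gap under a weak unscreened Coulomb interaction, together with any weak finite-range interaction that conserves charge and chiral symmetry.*

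## A Some technical results

### A.1 A weighted covariance estimate

The following is a form of the Helffer–Sjöstrand estimate [HS, NS].

**Lemma A.1.** *Let $\mu\propto e^{-S}d\xi$ on $\mathbb R^N$, with $S$ smooth and $\operatorname{Hess}S=1+R$. Let $\varpi$ be a positive diagonal matrix with $\|\varpi R(\xi)\varpi^{-1}\|\le\theta<1$ for all $\xi$. Then, for smooth complex-valued $F,G$ with bounded derivatives,*

$$
|\mu(FG)-\mu(F)\mu(G)|\le(1-\theta)^{-1}\,\sup|\varpi^{-1}\nabla F|\ \sup|\varpi\nabla G| .
$$

*Proof.* The symmetric matrix $R$ is similar to $\varpi R\varpi^{-1}$, so $\|R\|\le\theta$. Let $X_u$ solve $dX=-\nabla S(X)\,du+\sqrt2\,dB$, and let $\mathcal P_u$ be its semigroup, which is reversible with respect to $\mu$.

The transposed derivative $Y_u$ of the flow satisfies $\dot Y=-Y(1+R(X_u))$ and $Y_0=1$. Hence $\|\varpi Y_u\varpi^{-1}\|\le e^{-(1-\theta)u}$. Since $\nabla\mathcal P_uG=\mathbb E[Y_u\nabla G(X_u)]$, we obtain

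$$
|\varpi\nabla\mathcal P_uG|\le e^{-(1-\theta)u}\sup|\varpi\nabla G| .
$$

In particular $\mathcal P_uG\to\mu(G)$. Integration by parts gives

$$
\mu(FG)-\mu(F)\mu(G)=\int_0^\infty\mu(\nabla F\cdot\nabla\mathcal P_uG)\,du ,
$$

and the claim follows. ∎

### A.2 The Coulomb kernels

*Proof of Proposition 2.1.* Let $\partial\psi=(\psi_x-\psi_y)_{|x-y|\le r}$. Then $\lambda=\|\partial w\partial^*\|$. We must therefore bound $\langle j,wj\rangle$ by $Ce^2|p|^2$ when $j=\sum p_{xy}(\delta_x-\delta_y)$.

(1) Positivity is clear. Route each pair $(x,y)$ along a shortest lattice path. This gives $j=\nabla^*p'$ for an edge field $p'$ with $|p'|\le C_{d,r}|p|$. The operator $\nabla(-\Delta)^{-1}\nabla^*$ is an orthogonal projection, so $\langle j,wj\rangle\le e^2|p'|^2$. If only the edges of $\Lambda$ are used, then $p'=p$, which gives the last assertion.

(2) Let $\sigma$ be the uniform probability density on the ball of radius $\frac12$ in $\mathbb R^3$. By Newton's theorem,

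$$
w(x,y)=e^2\iint\frac{\sigma(u-x)\,\sigma(u'-y)}{|u-u'|}\,du\,du' ,
$$

including the stated value at $x=y$. Thus $w\ge0$.

Each difference $\sigma(\cdot-x)-\sigma(\cdot-y)$ is the divergence of a bounded vector field supported within distance $\frac12$ of the segment $[x,y]$. Hence $\sum_xj_x\sigma(\cdot-x)=\operatorname{div}F$ with $\|F\|_{L^2}\le C_r|p|$. Therefore

$$
\langle j,wj\rangle=4\pi e^2\,\|(-\Delta)^{-1/2}\operatorname{div}F\|_{L^2}^2\le4\pi e^2\|F\|_{L^2}^2 . \qquad ∎
$$
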